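\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\SS{\mathfrak{S}}
\def\x{\mathbf{x}}
\def\minus{\smallsetminus}
\def\conn{\mathbin{\#}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\begin{document}

\title[Anti-waves and alternating links]{Anti-waves and branched double covers of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Levine asked whether every strong L-space is the branched double cover of an alternating link. We characterize these covers in terms of strong Heegaard diagrams. A $3$-manifold is the branched double cover of a non-split alternating link if and only if it has a $1$-extendible strong diagram in which any two curves meet at most once and the $\beta$ curves carry disjoint anti-waves. The least genus of such a diagram is the least crossing number of such a link. More generally, we answer the question affirmatively, in every genus, for connected $1$-extendible strong diagrams that can be disconnected by cutting at anti-waves. The question for arbitrary strong diagrams remains open.
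\end{abstract}

\maketitle

\section{Introduction} \label{sec: introduction}

In this paper we show how to recover an alternating link from a Heegaard diagram of its branched double cover.

Let $H=(S,\alpha,\beta)$ be a genus-$g$ Heegaard diagram of a closed, oriented $3$-manifold $Y$. A \emph{generator} of $H$ is a set of $g$ points of $\alpha\cap\beta$ that meets every curve. The set $\SS(H)$ of generators is a basis for the Heegaard Floer complex \cite{OSz}. Write $\det(Y)$ for the order of $H_1(Y;\Z)$, with the value $0$ when the group is infinite. A signed count of generators gives $\pm\det(Y)$, so
\begin{equation} \label{eq: basic}
\abs{\SS(H)} \ge \det(Y).
\end{equation}
When equality holds and $\det(Y)\neq 0$, the diagram is called \emph{strong} and $Y$ is called a \emph{strong L-space} \cite{LL}. Greene \cite{GreeneSpanning} constructed a strong diagram for the branched double cover $\Sigma(L)$ of each non-split alternating link $L$. Greene and Levine asked whether there are any other examples.

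\begin{question}[{\cite[Question 1.2]{GL}}] \label{q: alternating}
Does every strong L-space have the form $\Sigma(L)$ with $L\subset S^3$ alternating?
\end{question}

They showed that the answer is yes when $\det(Y)\le 8$ and when the diagram has genus $2$. Usui \cite{Usui1,Usui2} obtained related results in low genus. In genus $2$, the hyperelliptic involution guarantees that $Y$ is a branched double cover of $S^3$, and the strong L-spaces that arise are never hyperbolic. In higher genus there is no evident involution, and even the existence of a branch link is in doubt.

We construct the link from the \emph{anti-waves} of the diagram. An anti-wave is an arc in the complement of the curves that joins one side of a curve to its other side. Greene and Levine introduced these arcs in order to place strong L-spaces in surgery triads \cite[Section 7.2]{GL}. Following them, call $H$ \emph{$1$-extendible} if each point of $\alpha\cap\beta$ belongs to a generator. Every strong L-space has a $1$-extendible strong diagram \cite[Proposition 3.1]{GL}.

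\begin{theorem} \label{t: characterization}
A closed, oriented $3$-manifold $Y$ is the branched double cover of a non-split alternating link if and only if it has a $1$-extendible strong Heegaard diagram in which
\begin{enumerate}
\item each $\alpha$ curve meets each $\beta$ curve at most once, and
\item the $\beta$ curves carry pairwise disjoint anti-waves, one on each curve.
\end{enumerate}
The least genus of such a diagram equals the least number of crossings in an alternating link diagram $D$ with $\Sigma(D)\cong Y$.
\end{theorem}

Greene \cite{GreeneDefinite} and Howie \cite{Howie} characterized alternating links by their spanning surfaces. Theorem \ref{t: characterization} is a counterpart for the closed manifolds $\Sigma(L)$, with conditions that mention neither a link nor an involution.

Much less than (1) and (2) is needed to find the link. A \emph{system of anti-waves} is a collection of pairwise disjoint anti-waves on distinct curves, which may be of either type. Call $H$ \emph{connected} if $\alpha\cup\beta$ is connected. In that case, call a system \emph{separating} if deleting the endpoints of its anti-waves disconnects $\alpha\cup\beta$. An anti-wave cuts its curve into two halves, and it \emph{distinguishes} two generators if they use different halves.

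\begin{theorem} \label{t: main}
Let $H$ be a connected, $1$-extendible, strong Heegaard diagram of $Y$ with a system of $n\ge 1$ anti-waves. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] the system is separating;
\item[(b)] no two generators are distinguished by exactly one anti-wave of the system; or
\item[(c)] the system consists of one anti-wave on each $\beta$ curve, and no $\alpha$ curve meets both halves of any $\beta$ curve.
\end{enumerate}
Then $Y\cong\Sigma(D)$ for a connected alternating diagram $D$ with at most $n$ crossings.
\end{theorem}

Conditions (a) and (b) place no restriction on the genus, on the intersection numbers, or on the proportion of curves that carry anti-waves.

These theorems do not settle Question \ref{q: alternating}, because a given strong diagram need not have a separating system. For instance, a system in the genus-$1$ diagram of $L(p,q)$ has at most two anti-waves, so by Theorem \ref{t: main} it cannot be separating when $p\ge 3$. They do turn the question into one about Heegaard diagrams alone: an irreducible strong L-space other than $S^3$ is the branched double cover of an alternating link exactly when \emph{some} connected, $1$-extendible strong diagram of it has a separating system.

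The idea of the proof is as follows. A curve together with an anti-wave has a punctured torus as a neighborhood, and these tori will become the crossings. A separating system divides the diagram into a black part and a white part. The frontier between the parts meets the boundary of each two-colored torus in four points, and it is the projection of the link. Strongness then forces the crossings to alternate.

Section \ref{sec: preliminaries} collects basic facts. Section \ref{sec: sums} shows that a connected $1$-extendible strong diagram has at most one summand with nontrivial homology. Section \ref{sec: projections} associates a Heegaard surface with a link projection. We prove case (a) of Theorem \ref{t: main} in Section \ref{sec: separating}. In Section \ref{sec: criteria} we reduce cases (b) and (c) to it by a positivity argument and deduce Theorem \ref{t: characterization}. Section \ref{sec: questions} lists some questions.

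\section{Preliminaries} \label{sec: preliminaries}

Orient $S$ and all of the curves, and let $M(H)=(\alpha_i\cdot\beta_j)$ be the intersection matrix. Expanding $\det M(H)$ over intersection points assigns a sign to each generator. A diagram with at least one generator is strong exactly when these signs all agree \cite[Section 2]{GL}. We need the following theorem of Levine and Lewallen.

\begin{lemma}[\cite{LL}] \label{l: one generator}
A Heegaard diagram with exactly one generator presents $S^3$. \qed
\end{lemma}

\begin{definition}
An \emph{anti-wave} on a curve $\delta$ of $H$ is an embedded arc $\gamma\subset S$ whose interior misses $\alpha\cup\beta$, whose endpoints lie on $\delta\minus(\alpha\cap\beta)$, and whose two ends approach $\delta$ from opposite sides. The \emph{halves} of $\delta$ are the two components of $\delta\minus\partial\gamma$. We require each half to contain a point of $\alpha\cap\beta$.
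\end{definition}

Closing up the halves with $\gamma$ gives two \emph{loops} $\mu$ and $\lambda$, which inherit orientations from $\delta$. After a perturbation near $\gamma$, they meet transversally in one point, and $[\delta]=[\mu]+[\lambda]$. A regular neighborhood of $\delta\cup\gamma$ is a once-punctured torus.

A \emph{resolution} $\sigma$ of a system of anti-waves is a choice of one loop for each anti-wave. Replacing the corresponding curves by the chosen loops gives a Heegaard diagram $H_\sigma$ of a manifold $Y_\sigma$. We have a partition
\begin{equation} \label{eq: partition}
\SS(H)=\bigsqcup_\sigma \SS(H_\sigma)
\end{equation}
that preserves the signs of generators.

\begin{lemma} \label{l: conversion}
In proving Theorem \ref{t: main}, we may assume that all anti-waves of the system lie on $\beta$ curves.
\end{lemma}

\begin{proof}
There is nothing to do in case (c). Otherwise, suppose that $\gamma$ is an anti-wave on $\alpha_i$. A small disk around $\gamma$ meets $\alpha_i$ in two arcs that run in the same direction. Replace this disk by a once-punctured torus $T$, and reconnect the four loose ends crosswise by two disjoint arcs in $T$. This replaces $\alpha_i$ by disjoint oriented curves $\alpha'$ and $\alpha''$, one containing each half. Let $\beta^*\subset T$ be a curve that meets each of them once, with opposite signs.

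Slide $\alpha''$ over $\alpha'$ along an arc of $\beta^*$, and then cancel $\alpha'$ against $\beta^*$. By the choice of signs, this rejoins the two halves compatibly with their orientations, so it recovers $H$. Thus the new diagram $H^*$ also presents $Y$.

A generator of $H$ extends uniquely to one of $H^*$: add the point of $\beta^*$ that lies on whichever of $\alpha'$, $\alpha''$ it does not use. All generators of $H^*$ arise in this way. Hence $H^*$ is strong. It is connected, and it is $1$-extendible because both halves of $\alpha_i$ are used by generators of $H$.

The curve $\beta^*$ is obtained by resolving the single intersection point of two curves in $T$, one missing $\alpha'$ and the other missing $\alpha''$. The short arc at the resolved point is an anti-wave on $\beta^*$, with one half meeting only $\alpha'$ and the other only $\alpha''$. Substitute it for $\gamma$ in the system. This preserves the number of anti-waves, the number of components left after deleting their endpoints, and the pairs of generators that each anti-wave distinguishes. Repeat for the other anti-waves on $\alpha$ curves.
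\end{proof}

When all anti-waves lie on $\beta$ curves, we number those curves $\beta_1,\dots,\beta_n$ and call the remaining $\beta$ curves \emph{plain}.

The next lemma is a standard fact about perfect matchings; see \cite{LP} for background.

\begin{lemma} \label{l: potential}
Let $H$ be connected and $1$-extendible. Suppose that $w\colon\alpha\cap\beta\to\Z$ has the same sum over every generator. Then there are integers $\phi_i$ and $\psi_j$ such that $w(p)=\phi_i-\psi_j$ for all $p\in\alpha_i\cap\beta_j$.
\end{lemma}

\begin{proof}
Number the curves so that some generator $\x$ consists of points $x_i\in\alpha_i\cap\beta_i$. Form a directed graph on $\{1,\dots,g\}$ with an edge $i\to j$ of weight $w(p)-w(x_j)$ for each $p\in(\alpha_i\cap\beta_j)\minus\x$. Generators correspond to collections of disjoint directed cycles, so every directed cycle has weight zero. Every edge lies on a directed cycle and the graph is connected, so it is strongly connected. The weights are therefore differences $\phi_i-\phi_j$. Set $\psi_j=\phi_j-w(x_j)$.
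\end{proof}

\section{Connected sums} \label{sec: sums}

Our construction will produce $\Sigma(D)$ only as a connected summand of $Y$. The following proposition removes the other summand. It is a homological analogue of Menasco's theorem that connected sums are visible in alternating diagrams \cite{Menasco}.

\begin{proposition} \label{p: prime}
If $Y_1\conn Y_2$ has a connected, $1$-extendible, strong Heegaard diagram, then $\det(Y_1)=1$ or $\det(Y_2)=1$.
\end{proposition}

\begin{proof}
Let $H$ be the diagram, put $Y=Y_1\conn Y_2$, and write $A=H_1(Y;\Z)=A_1\times A_2$ multiplicatively. We may assume that $A$ is nontrivial.

The diagram gives $Y$ a cell structure with one $0$-cell, a $1$-cell for each $\alpha_i$, a $2$-cell for each $\beta_j$, and one $3$-cell. With coefficients twisted by a character $\chi\colon A\to\C^\times$, the boundary map $\partial_2$ has $(i,j)$ entry
\[
\sum_{p\in\alpha_i\cap\beta_j}\eta(p)\,\chi(h_p).
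\]
Here $\eta(p)$ is the sign of $p$, and $h_p\in A$ does not depend on $\chi$. Put $h(\x)=\prod_{p\in\x}h_p$. As $H$ is strong,
\[
\det\partial_2=\pm\sum_{\x\in\SS(H)}\chi(h(\x)).
\]
If $\chi$ is nontrivial, then $\partial_1\ne0$, and so $\det\partial_2=0$. Thus $h$ takes every value in $A$ equally often. Since $\abs{\SS(H)}=\abs{A}$, it is a bijection $\SS(H)\to A$. For $p\in\alpha\cap\beta$, let $f_p\colon A\to\{0,1\}$ be the indicator function of $\{h(\x) : p\in\x\}$.

Suppose that $\chi$ is nontrivial on both $A_1$ and $A_2$. The twisted $H_0$ of each punctured summand vanishes, so the Mayer--Vietoris sequence shows that $H_1(Y;\C_\chi)$ surjects onto $H_0(S^2;\C)$. Hence $\partial_2$ has rank at most $g-2$, and all of its cofactors vanish. For $p\in\alpha_i\cap\beta_j$, the $(i,j)$ cofactor is a nonzero multiple of $\sum_{a\in A}f_p(a)\chi(a)$. The Fourier transform of $f_p$ is therefore supported on characters that are trivial on $A_1$ or on $A_2$. That is,
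\[
f_p(a_1,a_2)=f_p'(a_1)+f_p''(a_2)
\]
for some functions $f_p'$ and $f_p''$, which we may take to be real. Since $f_p$ takes at most two values, one of them is constant.

The function $f_p$ is not identically $0$, by $1$-extendibility. If it were identically $1$, then $p$ would be the only intersection point on its two curves. By connectedness it would be the only point of $\alpha\cap\beta$, and $A$ would be trivial. So each $f_p$ depends on exactly one of the two factors.

If $p\neq q$ lie on a common curve, then $f_p$ and $f_q$ have disjoint supports. Nonempty sets of the forms $X_1\times A_2$ and $A_1\times X_2$ always meet, so $f_p$ and $f_q$ depend on the same factor. By connectedness, all of the $f_p$ depend on the same factor. They separate the elements of $A$, so the other factor is trivial.
\end{proof}

\section{Link projections and Heegaard surfaces} \label{sec: projections}

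\subsection{The surface of a projection}

A \emph{banded torus} is an oriented once-punctured torus $T$ with two disjoint \emph{bands}, each a regular neighborhood of a properly embedded arc, whose complement is a disk. We call this disk the \emph{center}. It meets $\partial T$ in four arcs, the \emph{gaps}. The ends of the two bands alternate around $\partial T$. The \emph{slope} of a band is the slope of a non-separating curve in $T$ that misses it.

Any orientation-preserving homeomorphism between the boundaries of two banded tori that takes gaps to gaps extends to a homeomorphism of banded tori. Indeed, it extends first over the bands and then over the center. The following construction is therefore well defined up to homeomorphism.

\begin{construction} \label{const: surface}
Let $P\subset S^2$ be a $4$-valent graph with $n\ge1$ vertices, not necessarily connected. Thicken its vertices to disks and its edges to rectangles. Replace the disk at each vertex $c$ by a banded torus $T_c$, so that the ends of the rectangles are the gaps. Let $S(P)$ be the resulting surface of genus $n$. Let $Q(P)\subset S(P)$ be the union of the rectangles and the centers.

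Form $W(P)$ from $S(P)\times[0,1]$ by attaching $2$-handles along $\partial Q(P)\times\{0\}$ and along the curves $\partial T_c\times\{1\}$, and then filling all boundary spheres with balls.
\end{construction}

A link diagram with projection $P$ agrees with $P$ outside small balls around the vertices. We refer to these as the \emph{crossing balls}.

\begin{lemma} \label{l: cover}
If $P$ is connected, then $W(P)$ is the double cover of the exterior of the crossing balls, branched along the edges of $P$. At each vertex, Dehn filling along the slopes of the two bands corresponds to inserting the two smoothings. Filling along the two slopes at distance one from both of these corresponds to inserting the two crossings.

If $P$ has components $P_1,\dots,P_k$, then $W(P)\cong W(P_1)\conn\cdots\conn W(P_k)$, respecting these slopes.
\end{lemma}

\begin{proof}
Suppose that $P$ is connected, and let $E$ be the branched cover. The projection sphere cuts the exterior of the crossing balls into an upper and a lower ball. These meet along $n+2$ disks, which we call \emph{faces}, one for each region of $P$. The upper ball lifts to balls $B_1,B_2\subset E$, and the lower ball lifts to balls $B_1',B_2'$. Around each edge of $P$ the four lifts occur in the cyclic order $B_1,B_1',B_2,B_2'$, up to reversal. Consequently $B_1$ meets $B_1'$ along its faces of one checkerboard color and meets $B_2'$ along its faces of the other color.

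The four balls divide each boundary torus of $E$ into a $2\times2$ grid of squares, in which the squares of $B_1$ and $B_2$ meet only at their corners. Let $U=B_1\cup B_1'\cup B_2'$. Its boundary is the union of the faces of $B_2$ and, for each vertex $c$, the boundary torus at $c$ with the square of $B_2$ removed. The faces of $B_2$ form a copy of the projection sphere with holes at the vertices. In each punctured torus, the squares of $B_1'$ and $B_2'$, slightly shrunk, are the two bands of a banded torus.

This identifies $\partial U$ with $S(P)$, in such a way that $Q(P)$ is a regular neighborhood of $B_1\cap\partial U$. The components of $\partial Q(P)$ bound disks in $U$, namely the faces of $B_1$ pushed slightly out of $B_1$. These disks cut $U$ into three balls.

Attach an outer collar to $\partial E$. The closure of the complement of $U$ is then the union of the collar and $B_2$. It is the compression body in which the curves $\partial T_c$ bound disks. Hence $E\cong W(P)$.

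The slopes of the bands are those of the sides of the squares. They are the lifts of the arcs of the equator of a crossing ball that join adjacent branch points. The assertions about fillings now follow from the correspondence between rational tangles and slopes \cite{Montesinos}.

Finally, suppose that a circle in $S^2\minus P$ separates $P$ into $P'$ and $P''$. Then $S(P)$, with all of its attaching curves, is the connected sum of $S(P')$ and $S(P'')$ along this circle. By induction, the two boundary circles of the vertical annulus over it lie on spheres that are filled with balls. The annulus thus extends to a sphere that exhibits $W(P)$ as $W(P')\conn W(P'')$.
\end{proof}

\subsection{Recognizing alternating diagrams}

For connected $P$, let $\tau(P)$ be the number of ways of smoothing all vertices so as to obtain a single circle. This is the number of spanning trees of either Tait graph of $P$. The following is well known.

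\begin{lemma} \label{l: trees}
Let $D$ be a link diagram with connected projection $P$. Then $\det\Sigma(D)\le\tau(P)$, with equality if $D$ is alternating. Conversely, if equality holds, then $\Sigma(D)\cong\Sigma(D')$ for a connected alternating diagram $D'$ with the same number of crossings.
\end{lemma}

\begin{proof}
Give each edge $e$ of a Tait graph the Goeritz sign $\eta(e)$ of its crossing. The Goeritz matrix presents $H_1(\Sigma(D);\Z)$, so the matrix-tree theorem gives
\[
\det\Sigma(D)=\Bigl\lvert\,\sum_{\mathcal T}\prod_{e\in \mathcal T}\eta(e)\Bigr\rvert ,
\]
where the sum is over spanning trees. This proves the first assertion, since $\eta$ is constant when $D$ is alternating.

If equality holds, all of the products agree. If two edges $e$ and $f$ lie on a common cycle, then two spanning trees differ only by exchanging $e$ for $f$, and so $\eta(e)=\eta(f)$. Thus $\eta$ is constant on each block, and $D$ is a connected sum of alternating diagrams. Alternating diagrams can be summed so that the result is alternating. The branched double cover of any such sum is the connected sum of the covers.
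\end{proof}

\subsection{The diagram of an alternating link}

The next construction has the same generators as Greene's diagram \cite{GreeneSpanning}, namely the Kauffman states. We include it in order to exhibit the anti-waves.

\begin{proposition} \label{p: standard}
Let $D$ be a connected alternating diagram with $n\ge2$ crossings whose Tait graph consists of a single block. Then $\Sigma(D)$ has a connected, $1$-extendible, strong diagram of genus $n$ that satisfies conditions \textup{(1)} and \textup{(2)} of Theorem \ref{t: characterization}. Its system of anti-waves is separating.
\end{proposition}

\begin{proof}
Let $P$ be the projection of $D$, and use the notation of the proof of Lemma \ref{l: cover}. The components of $\partial Q(P)$ correspond to the regions of $P$. In $T_c$, the two sides of one band belong to the black regions at $c$, and the two sides of the other belong to the white regions. These four regions are distinct, because the Tait graph has no loops or bridges.

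Choose an adjacent black region and white region as roots, and discard their curves. The disks bounded by the remaining $n$ curves cut $U$ into a single ball. Take these as the $\alpha$ curves.

In $T_c$, choose two curves, each crossing one band once and missing the other, that meet once in the center. The two resolutions of their intersection point have the two crossing slopes. Let $\beta_c$ be the one that corresponds to the crossing of $D$. By Lemma \ref{l: cover}, we obtain a diagram $H$ of $\Sigma(D)$.

The curve $\beta_c$ meets the curve of each non-root region at $c$ once and meets no other $\alpha$ curve. The short arc at the resolved point is an anti-wave. One half of $\beta_c$ meets only curves of black regions, and the other meets only curves of white regions. So (1) and (2) hold, and the system is separating once we know that $H$ is connected.

A generator matches the crossings bijectively with incident non-root regions. By Kauffman's correspondence \cite{Kauffman}, these matchings correspond to spanning trees of either Tait graph. Each non-root vertex is matched with the first edge of its path to the root. Lemma \ref{l: trees} shows that $H$ is strong.

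Let $\Gamma$ be either Tait graph, $v$ a non-root vertex, and $c$ an edge at $v$. Since $\Gamma$ is a block, $\Gamma\minus v$ has a spanning tree. Adding $c$ to it gives a generator that matches $v$ with $c$. Hence $H$ is $1$-extendible. It is connected because the black Tait graph stays connected after its root is deleted, and every crossing meets a non-root black region.
\end{proof}

\section{Separating systems} \label{sec: separating}

We now reverse the construction. The first step does not require the diagram to be strong.

\begin{proposition} \label{p: splitting}
Let $H$ be a Heegaard diagram of $Y$ with a system of anti-waves on $\beta_1,\dots,\beta_n$, where $n\geq 1$. Suppose that the $\alpha$ curves, the plain $\beta$ curves, and the halves of $\beta_1,\dots,\beta_n$ are colored black and white so that
\begin{itemize}
\item any two of them that intersect have the same color, and
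\item the two halves of each of $\beta_1,\dots,\beta_n$ have different colors.
\end{itemize}
Then there are a closed $3$-manifold $Y'$ and connected link diagrams $D_1,\dots,D_k$, with $n$ crossings in total, such that
\[
Y\cong\Sigma(D_1)\conn\cdots\conn\Sigma(D_k)\conn Y'.
\]
Moreover, the resolutions $\sigma$ correspond bijectively to the ways of smoothing all of the crossings. If $D_{j,\sigma}$ denotes the resulting smoothing of $D_j$, then
\[
Y_\sigma\cong\Sigma(D_{1,\sigma})\conn\cdots\conn\Sigma(D_{k,\sigma})\conn Y'.
\]
\end{proposition}

\begin{proof}
For $c=1,\dots,n$, let $T_c$ be a thin regular neighborhood of the union of $\beta_c$ and its anti-wave. The $\alpha$ curves meet $T_c$ in short arcs transverse to $\beta_c$. The arcs that cross the black half are parallel, so they lie inside a band, which we call black. The arcs that cross the white half lie inside a disjoint white band. This makes $T_c$ a banded torus, whose center is a neighborhood of the anti-wave.

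The curve $\partial T_c$ bounds a disk that cuts a solid torus off the $\beta$ handlebody. Remove the cores of these $n$ solid tori from $Y$, and call their exterior $X$. Both $Y$ and the $Y_\sigma$ are Dehn fillings of $X$. Each loop of $\beta_c$ misses one of the bands, so the two loops have the slopes of the two bands. The slope of $\beta_c$ is at distance one from both. By Lemma \ref{l: cover}, it suffices to find a graph $P$ with $n$ vertices and a homeomorphism
\begin{equation} \label{eq: exterior}
X\cong W(P)\conn Y'
\end{equation}
that respects the slopes of the bands.

Let $S_0$ be the closure of $S\minus\bigcup_c T_c$. Consider the subset of $S_0$ made up of the black plain $\beta$ curves, the parts of the black $\alpha$ curves in $S_0$, and the ends of the black bands. It is disjoint from the corresponding white subset. Let $N$ be a regular neighborhood of the black subset in $S_0$, small enough to miss the white subset.

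The frontier of $N$ in $S_0$ is a $1$-manifold that misses every $\alpha$ curve and every plain $\beta$ curve. It has exactly one endpoint in each gap, since each gap lies between an end of a black band and an end of a white band. Its arc components therefore join the $4n$ gaps in pairs. Thicken these arcs to thin rectangles, and widen the bands until the gaps are exactly the ends of the rectangles. Let $Q$ be the union of the rectangles and the centers. Then $Q$ misses all $\alpha$ curves and all plain $\beta$ curves.

Compress $S$ in $X$ along the plain $\beta$ curves. We obtain a connected surface $S'$ of genus $n$ that contains $Q$ and the $T_c$. Collapsing each $T_c$ to a point turns $S'$ into a sphere and the cores of the rectangles into a $4$-valent graph $P$. By construction,
\[
(S',Q,T_1,\dots,T_n)\cong(S(P),Q(P),T_1,\dots,T_n).
\]

On one side of $S'$ in $X$ lies the compression body determined by the curves $\partial T_c$. The other side contains the $\alpha$ handlebody. The components of $\partial Q$ are disjoint from one another and from the $\alpha$ curves, so they bound disjoint disks in that handlebody. The union of the compression body with neighborhoods of these disks is a copy of $W(P)$ with finitely many open balls removed. It contains $\partial X$, and its frontier in $X$ consists of spheres. This gives \eqref{eq: exterior} for some closed $Y'$.
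\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main} in case \textup{(a)}]
By Lemma \ref{l: conversion}, we may assume that the anti-waves lie on $\beta$ curves. Delete their endpoints from $\alpha\cup\beta$. Color one of the resulting components black and the others white. Discard from the system every anti-wave whose two halves have the same color. At least one anti-wave remains, because $H$ is connected. Apply Proposition \ref{p: splitting} to the remaining system, and let $P_j$ be the projection of $D_j$.

Put $t=\prod_j\tau(P_j)$. The branched double cover of an unlink has determinant $1$ if the unlink is connected and determinant $0$ otherwise. Thus $Y_\sigma\cong Y'$ for $t$ of the resolutions, and $\det(Y_\sigma)=0$ for the rest. Using \eqref{eq: partition}, \eqref{eq: basic} and Lemma \ref{l: trees}, we obtain
\begin{align*}
\det(Y)=\abs{\SS(H)}=\sum_\sigma\abs{\SS(H_\sigma)}
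&\ge\sum_\sigma\det(Y_\sigma)=t\cdot\det(Y')\\
&\ge\prod_j\det\Sigma(D_j)\cdot\det(Y')=\det(Y).
\end{align*}
So equality holds throughout. Since $\det(Y)\ne0$, it follows that $\det\Sigma(D_j)=\tau(P_j)$ for every $j$ and that $\abs{\SS(H_\sigma)}=\det(Y_\sigma)$ for every $\sigma$.

By Lemma \ref{l: trees}, we have $Y\cong\Sigma(D)\conn Y'$, where $D$ is a connected alternating diagram with at most $n$ crossings and $\det\Sigma(D)=t$. Exactly $t$ resolutions have generators. Both halves of each anti-wave's curve are used by generators, so $t\ge2$. Proposition \ref{p: prime} now gives $\det(Y')=1$. Each of these $t$ resolutions is therefore a diagram of $Y'$ with a single generator, and $Y'\cong S^3$ by Lemma \ref{l: one generator}.
\end{proof}

\section{Two criteria for separation} \label{sec: criteria}

In this section we combine strongness with the fact that the $\alpha$ curves are disjoint. The first gives a matrix with nonnegative principal minors, and the second makes its diagonal blocks symmetric.

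\begin{proposition} \label{p: criteria}
Let $H$ be a connected, $1$-extendible, strong diagram with a nonempty system of anti-waves on $\beta$ curves. If the system satisfies condition \textup{(b)} or \textup{(c)} of Theorem \ref{t: main}, then it is separating.
\end{proposition}

\begin{proof}
Name the loops $\mu_c,\lambda_c$ of $\beta_c$ so that $\mu_c\cdot\lambda_c=1$. Let $\Lambda\subset H_1(S;\Q)$ consist of the linear combinations of $\alpha$ curves that have intersection number zero with every plain $\beta$ curve. For $u,u'\in\Lambda$, we claim that
\begin{equation} \label{eq: isotropic}
\sum_{c=1}^n\bigl((u\cdot\mu_c)(u'\cdot\lambda_c)-(u\cdot\lambda_c)(u'\cdot\mu_c)\bigr)=0.
\end{equation}
To see this, let $V$ be the orthogonal complement of all the loops under the intersection form. It has dimension $2(g-n)$, and the plain $\beta$ curves span a Lagrangian subspace of it. The projections of $u$ and $u'$ to $V$ are orthogonal to this subspace, so they lie in it and pair to zero. Hence the left side of \eqref{eq: isotropic} equals $u\cdot u'$. This vanishes because the $\alpha$ curves are disjoint.

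Fix a resolution $\sigma$ that has a generator. Let $\kappa_c$ be the loop of $\beta_c$ that it chooses, and let $\kappa_c'$ be the other loop. Put
\[
I_+=\{c:\kappa_c=\mu_c\},\qquad I_-=\{c:\kappa_c=\lambda_c\}.
\]
All generators have the same sign, so $M(H_\sigma)$ is nonsingular. Thus $\Lambda$ has a basis $v_1,\dots,v_n$ with $v_c\cdot\kappa_d=\delta_{cd}$. Define a matrix $B$ by $B_{cd}=v_c\cdot\kappa_d'$.

For $I\subset\{1,\dots,n\}$, let $\sigma_I$ be the resolution that differs from $\sigma$ exactly on $I$. The matrix $M(H_\sigma)^{-1}M(H_{\sigma_I})$ agrees with the identity in the columns outside $I$. Its principal submatrix on $I$ is the principal submatrix $B_I$ of $B$. Therefore
\begin{equation} \label{eq: minors}
\det B_I=\frac{\det M(H_{\sigma_I})}{\det M(H_\sigma)}=\frac{\abs{\SS(H_{\sigma_I})}}{\abs{\SS(H_\sigma)}}\ge0 .
\end{equation}

Put $\epsilon_c=\pm1$ for $c\in I_\pm$. Applying \eqref{eq: isotropic} to $v_c$ and $v_d$ gives $\epsilon_cB_{dc}=\epsilon_dB_{cd}$. With respect to the partition $I_+\sqcup I_-$, we thus have
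\[
B=\begin{pmatrix}B_+&C\\-C^T&B_-\end{pmatrix},
\]
where $B_+$ and $B_-$ are symmetric. By \eqref{eq: minors}, they are positive semidefinite. We show that both vanish.

In case (b), a resolution that differs from $\sigma$ in one place has no generators. By \eqref{eq: minors}, the diagonal of $B$ is zero. A positive semidefinite matrix with zero diagonal is zero.

In case (c), consider the quadratic form
\[
q(u)=\sum_c(u\cdot\mu_c)(u\cdot\lambda_c)
\]
on $\Lambda$. For $u=\sum y_cv_c$ we have
\[
q(u)=y^TBy=y_+^TB_+y_++y_-^TB_-y_-,
\]
so $q$ is positive semidefinite. There are no plain $\beta$ curves, so the $\alpha$ curves form a basis of $\Lambda$. No $\alpha$ curve meets both $\mu_c$ and $\lambda_c$ for any $c$, so $q$ vanishes on this basis. Hence $q=0$, and again $B_\pm=0$.

In either case, $\det B_I\neq0$ forces $\abs{I\cap I_+}=\abs{I\cap I_-}$. By \eqref{eq: minors}, every resolution with a generator then chooses $\lambda_c$ for exactly $\abs{I_-}$ values of $c$.

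Define $w(p)=1$ if $p$ lies on some $\lambda_c$, and $w(p)=0$ otherwise. We have shown that $w$ has the same sum over every generator. Let $\phi$ and $\psi$ be given by Lemma \ref{l: potential}. Assign the value $\phi_i$ to $\alpha_i$ and the value $\psi_j$ to each plain $\beta_j$. Assign $\psi_c$ to the half of $\beta_c$ in $\mu_c$, and $\psi_c+1$ to the half in $\lambda_c$. These values agree at every intersection point. They define a locally constant, nonconstant function on $\alpha\cup\beta$ with the endpoints of the anti-waves deleted. So the system is separating.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main} in cases \textup{(b)} and \textup{(c)}]
Combine Lemma \ref{l: conversion}, Proposition \ref{p: criteria}, and case (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: characterization}]
Suppose that $Y\cong\Sigma(D)$, where $D$ is a connected alternating diagram with $n$ crossings. Then $Y$ is the connected sum of the covers associated with the blocks of a Tait graph of $D$. A block with one edge contributes $S^3$. For each other block, take the diagram of Proposition \ref{p: standard}. The connected sum of these diagrams, formed away from the curves and anti-waves, has the required properties and has genus at most $n$. An empty sum means the genus-$0$ diagram.

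Conversely, let $H$ be a diagram of $Y$ as in the statement, of genus $g$. The case $g=0$ is clear. Otherwise, let $F_1,\dots,F_r$ be the components of a regular neighborhood of the union of the curves and the anti-waves. Since $\det(Y)\ne0$, the $\alpha$ and $\beta$ curves span $H_1(S;\Q)$. Every simple closed curve disjoint from them therefore separates $S$. It follows that $H$ is a connected sum of the diagrams obtained by capping off the $F_i$ with disks.

The generators of $H$ are the unions of generators of these summands. So each summand is connected, $1$-extendible and strong. Conditions (1) and (2) imply that it satisfies condition (c) of Theorem \ref{t: main}. Applying that theorem to each summand shows that $Y\cong\Sigma(D)$ for a connected alternating diagram $D$ with at most $g$ crossings. The link is non-split because $\det(Y)\neq0$.

The two bounds together give the assertion about genus.
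\end{proof}

\section{Questions for future research} \label{sec: questions}

For irreducible manifolds, Theorem \ref{t: main} and Proposition \ref{p: standard} show that Question \ref{q: alternating} is equivalent to the following.

\begin{question}
\textup{Does every irreducible strong L-space other than $S^3$ have a connected, $1$-extendible, strong diagram with a separating system of anti-waves?}
\end{question}

Two special cases seem more approachable.

\begin{question}
\textup{Can condition (1) be dropped from the characterization in Theorem \ref{t: characterization}? Without it, the form $q$ of Section \ref{sec: criteria} is still positive semidefinite, but it need not vanish.}
\end{question}

\begin{question}
\textup{Does the conclusion $Y\cong\Sigma(D)$, with $D$ alternating, hold when any two generators are distinguished by at least one anti-wave of a system? Case (b) of Theorem \ref{t: main} gives it when any two are distinguished by at least two.}
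\end{question}

\end{document}
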